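# RATIONAL TORSION ON THE JACOBIANS OF NON-SPLIT CARTAN MODULAR CURVES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the rational torsion subgroups of the jacobians of $X_{\mathrm{ns}}^+(p)$ and $X_{\mathrm{ns}}(p)$ for every prime $p\ge5$. Both are cyclic, of orders governed by Merel's product $\prod k^k$ modulo $p$.

## 1. Introduction

Let $p\ge 5$ be a prime and put $G=\mathrm{GL}_2(\mathbb F_p)$. A subgroup $H$ of $G$ which contains $-1$ and has surjective determinant defines a modular curve $X_H/\mathbb Q$, whose jacobian we denote by $J_H$. For a Borel subgroup $B$ one has $X_B=X_0(p)$, and the rational torsion is given by the following theorem [16], which had been conjectured by Ogg. Throughout, $n$ is the numerator of $(p-1)/12$.

**Theorem 1** (Mazur). *The group $J_B(\mathbb Q)_{\rm tors}$ is cyclic of order $n$, generated by the difference of the two cusps.*

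We solve the corresponding problem for a non-split Cartan subgroup $C$ and its normaliser $N$, that is, for $X_C=X_{\rm ns}(p)$ and $X_N=X_{\rm ns}^+(p)$. On each of these curves the cusps form one Galois orbit, so the construction in Theorem 1 has no direct analogue. To state the answer, put

$$M=\prod_{k=1}^{(p-1)/2}k^k\in\mathbb F_p^\times,$$

and let $m_e$ be the largest divisor $d$ of $n$ such that $M^e$ is a $d$-th power in $\mathbb F_p^\times$.

**Theorem 2.** *The group $J_N(\mathbb Q)_{\rm tors}$ is cyclic of order $m_4$. Each of its elements is the class of a divisor supported on the cusps, but only zero is the class of a Galois-stable such divisor.*

**Theorem 3.** *The group $J_C(\mathbb Q)_{\rm tors}$ is cyclic. Its order is $2m_8$ if $p\equiv7\pmod 8$, and $m_8$ otherwise.*

For example, $J_N(\mathbb Q)_{\rm tors}$ has order $4,3,5,17$ for $p=17,19,31,103$, respectively.

The product $M$ is known from the study of the Eisenstein ideal. For a prime $\ell\ge5$ dividing $p-1$, let $g_\ell$ be the $\mathbb Z_\ell$-rank of the completion of the Hecke algebra of $J_B$ at the Eisenstein prime above $\ell$. Merel [17, Théorème 2] proved that $g_\ell\ge2$ if and only if $M$ is an $\ell$-th power. Theorem 2 therefore gives this condition a geometric meaning.

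**Corollary 4.** *For a prime $\ell\ge5$, the group $J_N(\mathbb Q)$ has a point of order $\ell$ if and only if $\ell\mid p-1$ and $g_\ell\geq2$.*

The proof takes place on $X(p)$. We first rule out points of order $p$ by a filtration argument. For the other torsion points, the Hecke relations show that $\mathrm{SL}_2(\mathbb F_p)$ moves a point only by classes built from Siegel functions. The cohomology of the permutation module on $\mathbb F_p^2-\{0\}$ then shows that a point coming from $J_C(\mathbb Q)$ is itself built from Siegel functions, with exponents given by a character of $\mathbb F_p^\times$. The product $M$ appears as the obstruction for such a character to define a point of the jacobian.

The curve $X_N$ is central to the classification of mod $p$ Galois images of elliptic curves; see [1] for recent work on its rational points. Its jacobian is isogenous to the new part of $J_0^+(p^2)$ [4], but an isogeny does not determine the rational torsion. Carlucci [3] computed the order of the geometric cuspidal group of $X_N$. Edixhoven and Parent [6] computed the component groups of $J_C$ and $J_N$ at $p$, and the Hecke action on the latter is described in [15]. We know of no earlier determination of the rational torsion for general $p$.

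Eisenstein congruences at level $p^2$ are related to $g_\ell$ in [11] and [12]. In particular, no newform of level $p^2$ satisfies such a congruence when $g_\ell=1$. With [4], this accounts for the necessity of $g_\ell\ge2$ in Corollary 4 when $\ell\mid p-1$. Congruences also occur for $\ell\mid p+1$ [13]. By our theorems, these produce no rational torsion for $\ell\geq5$.

The closest earlier work is that of Najman, Nie, Wei, Zhu and Zou [18]. Following results of Ohta [19] and others, they determine the rational torsion for all curves between $X_1$ and $X_0$. For those curves the quotient by the classes of Galois-stable cuspidal divisors is killed by $12$, and is trivial at prime power level. Theorem 2 shows that both statements fail for $X_N$. They also treat $X(p)$ over $\mathbb Q(\mu_p)$ at primes not dividing $p(p-1)$, which leaves out every prime that can divide $m_4$. The strategy of Sections 3 and 5 appears in [18]: Hecke relations on product expansions, translation quotients, and the use of the unbounded denominators theorem [2], including for reduction modulo $2$. We prove the versions needed here.

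## 2. Kummer classes and Siegel functions

In this section, we describe torsion points by characters of $\Gamma(p)$ and identify the characters which come from modular units.

Put $h=(p-1)/2$ and $\nu=(p^2-1)/24$. Since $n\mid h$, and $\nu/n=(p+1)/\gcd(p+1,12)$ is prime to $h$, we have

$$n=\gcd(h,\nu).\tag{1}$$

Let $G_1=\mathrm{SL}_2(\mathbb F_p)$, let $Z\subset G$ be the scalars, and let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Identify the row vectors $a=(a_1,a_2)\in\mathbb F_p^2$ linearly with $\mathbb F_{p^2}$ so that $a_1=\operatorname{Tr}a$. We take $C=\mathbb F_{p^2}^\times$, so $N$ is generated by $C$ and $a\mapsto a^p$. Put $V=\mathbb F_p^2-\{0\}$ and $\Omega=V/\pm1$. The set $\Omega$ has $12\nu$ elements.

Let $\zeta=e^{2\pi i/p}$, $K=\mathbb Q(\zeta)$ and $t=e^{2\pi i\tau/p}$, and let $\sigma_r$ send $\zeta$ to $\zeta^r$. Let $F$ be the field of modular functions for $\Gamma(p)$ with expansion in $K((t))$. It is Galois over $\mathbb Q(j)$ with group $G/\pm1$, acting on the right. Here $\mathrm{SL}_2(\mathbb Z)$ acts by composition, and $\operatorname{diag}(1,r)$ acts by $\sigma_r$ on coefficients [21, §6.2].

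Let $X/K$ be the curve with function field $F$ and let $J$ be its jacobian. Then $G$ acts on $J(K)$, and $X_H$ has function field $F^H$. Write $\pi_H:X\to X_H\otimes K$ for the quotient map. If $P\in J_H(\overline{\mathbb Q})$ and $\pi_H^*P\in J(K)$, then

$$\pi_H^*(\sigma P)=(\pi_H^*P)^x\tag{2}$$

whenever $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ and $x\in H$ agree on $K$.

The $12\nu$ cusps of $X$ are $K$-rational. The stabiliser $\pm\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ of $\infty$ meets $C$ in $\pm1$, so $C$ permutes the cusps transitively.

Put $A=\mathbb Z_{(p)}/\mathbb Z$. A *Kummer class* is an element of $(F^\times/K^\times)\otimes A$ whose divisor, with coefficients in $A$, is supported on the cusps. If $\xi=f\otimes\frac1d$ is such a class, then $f^{1/d}$ is meromorphic on the upper half plane $\mathfrak H$ and transforms under $\Gamma(p)$ by a character $c_\xi$. This character determines $\xi$.

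We identify the prime-to-$p$ torsion of $J(K)$ with the Kummer classes of divisor zero. The class of $D$ corresponds to $f\otimes\frac1d$ when $\operatorname{div}f=dD$.

For $0\le k<p$ put $w(k)=k(p-k)$, an even integer. For $a\in V$, with $0\le a_1<p$, define the Siegel function

$$g_a=t^{\frac p{12}-\frac{w(a_1)}{2p}}\prod_{i\ge0}(1-\zeta^{a_2}t^{pi+a_1})\prod_{i\ge1}(1-\zeta^{-a_2}t^{pi-a_1}).$$

For $m:\Omega\to\mathbb Q$, write $\deg m=\sum m(a)$ and $g^m=\prod_{a\in\Omega}g_a^{m(a)}$, using fixed representatives and logarithms. Let $\varepsilon$ be the character of $\mathrm{SL}_2(\mathbb Z)$ by which $\eta^2$ transforms in weight one. It generates the character group of $\mathrm{SL}_2(\mathbb Z)$, satisfies $\varepsilon(-1)=-1$, and has order $12$ on $\Gamma(p)$. We use three results of Kubert and Lang [10, Chapters 2–4].

* **(S1)** Up to roots of unity, $g_{-a}=g_a$ and $g_a\circ\gamma=g_{a\gamma}$ for $\gamma\in\mathrm{SL}_2(\mathbb Z)$. Under $\Gamma(p)$, the function $g_a^p$ transforms by $\varepsilon^p$.
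* **(S2)** The product $g^m$ is constant if and only if $m$ is constant.
* **(S3)** Every modular unit for $\Gamma(p)$ is a constant times $g^m$ for an integer-valued $m$.

For $m:\Omega\to\mathbb Z_{(p)}$, define the Kummer class

$$[m]=\sum_{a\in\Omega}g_a^{12p}\otimes\frac{m(a)}{12}.$$

Its character is that of $g^{pm}$. For $x\in G$ we have $[m]^x=[m^x]$, where $m^x(a)=m(ax^{-1})$. The definitions give

$$\operatorname{ord}_\infty[m]=\frac{p^2\deg m}{12}-\sum_{a\in\Omega}m(a)\frac{w(a_1)}2\pmod{\mathbb Z}.\tag{3}$$

**Lemma 2.1.** *If $m$ is integer-valued, then $c_{[m]}=\varepsilon^{p\deg m}$. In general, $[m]=0$ if and only if $m$ is the sum of a constant and an integer-valued function of degree divisible by $12$.*

*Proof.* The first assertion and the sufficiency follow from (S1) and (S2). If $[m]=0$, then $g^{pm}$ is a modular unit for $\Gamma(p)$. By (S2) and (S3), the differences of the values of $m$ lie in $p^{-1}\mathbb Z\cap\mathbb Z_{(p)}=\mathbb Z$. After subtracting a constant, $m$ is integer-valued, and the first assertion gives $12\mid\deg m$. $\square$

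The unbounded denominators theorem [2, Theorem 1.0.1 and Remark 6.3.1] says that a modular form for a finite index subgroup of $\mathrm{SL}_2(\mathbb Z)$, whose Fourier coefficients are integers of a number field, is modular for a congruence subgroup.

**Lemma 2.2.** *Let $\xi=f\otimes\frac1d$ be a Kummer class, where $f$ is a $d$-th power in $1+t\mathbb Z[\zeta][[t]]$. Then $\xi=[m]$ for an integer-valued $m$. If $\xi\in J(K)$, then $\xi=0$.*

*Proof.* The poles of $f^{1/d}$ in $\mathfrak H$ lie above finitely many algebraic values of $j$. Multiplying by a suitable non-zero element of $\mathbb Z[j]$ and a power of $\Delta$ gives a form to which the theorem applies. Thus $c_\xi$ is trivial on some $\Gamma(p^ab)$ with $p\nmid b$.

The group $\Gamma(p)/\Gamma(p^ab)$ is the product of a $p$-group and $\mathrm{SL}_2(\mathbb Z/b)$. Hence $c_\xi$ is a power of $\varepsilon$, and $\xi=[m]$ with $m$ integer-valued. If $\xi\in J(K)$, then (3) gives $12\mid\deg m$. $\square$

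## 3. Hecke operators on rational torsion

The aim of this section is the Eisenstein relation at every prime other than $p$, including $2$.

Let $\mathcal X$ be the normalisation in $F$ of the projective $j$-line over $\mathbb Z$. It is regular, it is smooth over $\mathbb Z[\zeta,1/p]$, and its completion along the section $\infty$ has ring $\mathbb Z[\zeta][[t]]$ [9, Chapters 5 and 10].

**Lemma 3.1.** *Let $P\in J(K)$ be killed by $d$. There are a divisor $D$ representing $P$ and a function $f\in F$ with $\operatorname{div}f=dD$ and $f\in1+t\mathbb Z[\zeta][[t]]$.*

*Proof.* Extend $P$ to a line bundle $\mathcal L$ on $\mathcal X$. After twisting by a line bundle from the base, $\mathcal L$ is trivial along $\infty$. The preimage of $\operatorname{Spec}\mathbb Z[1/j]$ is affine and contains $\infty$, so on it $\mathcal L$ has a section $s$ which generates along $\infty$. Let $D$ be the divisor of $s$ on $X$, and normalise $f$ by $f(\infty)=1$.

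On $\operatorname{Spec}\mathbb Z[\zeta][[t]]$ the section $s$ has no zero, so the divisor of $f$ is the pullback of a fractional ideal of $K$. Setting $t=0$ shows that this ideal is trivial. $\square$

**Lemma 3.2.** *Let $r\ne p$ be prime. A torsion point of $J(K)$ which reduces to zero at every prime above $r$ is zero.*

*Proof.* Since $K$ is unramified at $r$, the kernel of reduction is torsion-free for odd $r$ [8, Appendix]. For $r=2$ it suffices to treat a point $P$ killed by $2$. Take $\mathcal L,s,f$ as above with $d=2$, and let $\mathcal O_\lambda$ be the completion of $\mathbb Z[\zeta]$ at a prime $\lambda\mid2$.

The bundle $\mathcal L$ is trivial on the fibre at $\lambda$. Lift a trivialisation locally to generators $s_i$ over $\mathcal O_\lambda/4$. They agree modulo $2$, so their squares glue to a trivialisation of $\mathcal L^2$ over $\mathcal O_\lambda/4$. This differs by a constant from the reduction of a trivialisation of $\mathcal L^2$ over $\mathcal O_\lambda$. Therefore $f$ is congruent modulo $4$ to a constant times $(s/s_i)^2$, and

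$$f=y^2(1+4z),\qquad y\in1+t\mathcal O_\lambda[[t]],\quad z\in t\mathcal O_\lambda[[t]].$$

As $\sqrt{1+4z}\in\mathbb Z[[z]]$, the series $\sqrt f$ is integral at $\lambda$. It is integral at the odd primes by the binomial theorem. Lemma 2.2 gives $P=0$. $\square$

Regard $X$ as the scheme over $\mathbb Q$ classifying elliptic curves $E$ with a basis of $E[p]$. The correspondence $T_r$ sends such a pair to its $r+1$ quotients by subgroups of order $r$, each with the induced basis. It commutes with $G$. It acts on functions and divisor classes by pullback and norm, and on differentials by pullback and trace.

Let $\langle r\rangle$ denote the scalar $r$. Let $\varphi_r$ be the ring endomorphism given by $\zeta\mapsto\zeta^r$ and $t\mapsto t^r$, and let $\mathcal N_r$ be the norm for $\varphi_r$. Evaluation on the Tate curve gives

$$T_rf=\varphi_r(f)\,\mathcal N_r(\langle r\rangle f).\tag{4}$$

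**Proposition 3.3.** *Every torsion point $P\in J(K)^Z$ satisfies $T_rP=(1+r)P$ for all primes $r\ne p$.*

*Proof.* By the Eichler–Shimura relation [5, §4], $T_r$ acts on $\operatorname{Pic}(\mathcal X\otimes\mathbb F_r)$ as $\mathrm{Fr}^*+\mathrm{Fr}_*\langle r\rangle$, where $\mathrm{Fr}$ is the absolute Frobenius. This operator is $r+\langle r\rangle$. Apply Lemma 3.2 to $T_rP-(1+r)P$. $\square$

## 4. Points of order $p$

In this section, we exclude $p$-torsion using modular forms modulo $p$ of level one.

Write $\operatorname{fil}y$ for the least weight of such a form with expansion $y\in\mathbb F_p[[t]]$, and put $\theta=t\,d/dt$. We use the following facts [20, §§1–2], [22].

* The weight of a non-zero form is well defined modulo $p-1$.
* The operator $\theta$ raises the weight by $p+1$, and $\operatorname{fil}\theta y=\operatorname{fil}y+p+1$ if $p\nmid\operatorname{fil}y$.
* If $\theta y=0$, then $y=z^p$ for a form $z$ with $\operatorname{fil}y=p\operatorname{fil}z$.
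* If $s(i)$ is the sum of the divisors of $i$, then $\mathcal E=-\frac1{24}+\sum s(i)t^i$ is a form of filtration $p+1$.

**Proposition 4.1.** *The group $J(K)^Z$ has no point of order $p$.*

*Proof.* Suppose it has one. Continue to view $X$ over $\mathbb Q$, and let $\mathbb T$ be the ring generated by $Z$ and the $T_r$ on $H^1(X(\mathbb C),\mathbb Z)$. By Proposition 3.3, the ideal

$$\mathfrak m=(p,\ T_r-1-r,\ \langle r\rangle-1:\ r\neq p)$$

is proper.

Let $\Lambda\subset H^0(X,\Omega^1)$ be the lattice of differentials all of whose $G$-translates have expansions $\sum a_it^i\,dt/t$ with $a_i\in\mathbb Z_{(p)}[\zeta]$. The analogue of (4) is

$$a_i(T_r\omega)=r\,\sigma_ra_{i/r}(\omega)+\sigma_r^{-1}a_{ri}(\langle r\rangle\omega).$$

Thus $\Lambda$ is a faithful, finitely generated $\mathbb T\otimes\mathbb Z_{(p)}$-module.

Put $\varpi=1-\zeta$. For some $0\le k\le p-2$, the module $\varpi^k\Lambda/\varpi^{k+1}\Lambda$ contains a non-zero element $\varpi^k\omega$ killed by $\mathfrak m$. After translating by $G$, we may assume that the expansion $y=\sum_{i\geq1} a_it^i$ of $\omega$ modulo $\varpi$ is non-zero. The operators $T_r$ and $\langle r\rangle$ are semilinear for $\sigma_r$ and $\sigma_r^2$, so

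$$T_r\omega\equiv r^{-k}(1+r)\omega,\qquad\langle r\rangle\omega\equiv r^{-2k}\omega\pmod{\varpi\Lambda}.$$

It follows that $a_i=a_1i^ks(i)$ for $p\nmid i$. Equivalently,

$$\theta y=a_1\theta^{k+1}\mathcal E.\tag{5}$$

We claim that $y$ is a form of filtration at most $2p$. The fibre of $\mathcal X$ at $\varpi$ is a reduced union of Igusa curves, each containing cusps. On each of them, the universal elliptic curve restricts to the Frobenius twist of the universal curve for the Igusa problem [9, §§12.10 and 13.7]. Hence $\omega$ extends to a section of $\underline\omega^{2}$ along this fibre. On the component through $\infty$, it gives an Igusa form of weight $2p$ with expansion $y$ in the Tate parameter $t$.

This form is an eigenvector for $Z$. It is therefore the product of a level one form and a non-negative power of the tautological $(p-1)$-st root of the Hasse invariant, which has weight one and constant expansion [7, §5]. This proves the claim.

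If $a_1\ne0$, the two sides of (5) give $(k+2)(p+1)\le3p+1$. Then $k=0$, and $y$ has weight $2$ modulo $p-1$. So, whether or not $a_1$ vanishes, $y-a_1\mathcal E$ is a form of filtration at most $2p$ killed by $\theta$. It is the $p$-th power of a form of weight at most $2$, and hence is the constant $a_1/24$. A non-zero constant cannot have weight $2$ modulo $p-1$. Therefore $a_1=0$ and $y=0$, a contradiction. $\square$

The maps $\pi_C$ and $\pi_N$ have degree prime to $p$. Consequently $J_C(\mathbb Q)$ and $J_N(\mathbb Q)$ have no point of order $p$.

## 5. The action of $\mathrm{SL}_2(\mathbb F_p)$

We now show that $G_1$ acts trivially on the torsion of $J(K)^Z$, up to classes of the form $[m]$.

Fix a power $d$ of a prime $\ell\ne p$. Put $\mathcal O=\mathbb Z_\ell\otimes\mathbb Z[\zeta]$ and $W=1+t\mathcal O[[t]]$. The matrix $u$ acts on $W$ by $t\mapsto\zeta t$.

**Lemma 5.1.** *Let $f\in W$ have coefficient of $t$ divisible by $d$, and suppose that*

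$$\varphi_r(f)\,\mathcal N_r(f)\,f^{-1-r}\in W^d\quad\text{for all primes }r\ne p.\tag{6}$$

*Then $f^u/f\in W^d$.*

*Proof.* By the Dieudonné–Dwork lemma, $f\mapsto(1-\varphi_\ell/\ell)\log f$ is an isomorphism from $W$ onto $t\mathcal O[[t]]$. It commutes with $u$. Let $b=\sum b_it^i$ be the image of $f$, so that $b_1\equiv0\pmod d$.

Put $U_r(\sum c_it^i)=\sum\sigma_r^{-1}(c_{ri})t^i$. Then $\log\mathcal N_rf=rU_r\log f$ and $U_r\varphi_r=1$. For $r\ne\ell$, both $U_r$ and $\varphi_r$ commute with $\varphi_\ell$, and (6) becomes

$$\sigma_rb_{i/r}+r\sigma_r^{-1}b_{ri}\equiv(1+r)b_i\pmod d.$$

For $r=\ell$, use the factorisation $\varphi_\ell+\ell U_\ell-1-\ell=(U_\ell-1)(\ell-\varphi_\ell)$. Condition (6) becomes

$$(\ell-\varphi_\ell)(U_\ell-1)b\equiv0\pmod d.$$

Modulo $d$, the operator $\varphi_\ell$ is injective and $\ell$ is nilpotent, so $\ell-\varphi_\ell$ is injective. Hence $b_{\ell i}\equiv\sigma_\ell b_i$.

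Induction now gives $b_i\equiv0\pmod d$ whenever $p\nmid i$. Thus $b^u\equiv b\pmod d$. $\square$

**Proposition 5.2.** *Let $\xi\in J(K)^Z$ be a torsion point and let $\gamma\in G_1$. Then $\xi^\gamma-\xi=[m]$ for a function $m$ whose reduction modulo $\mathbb Z$ is $Z$-invariant.*

*Proof.* The classes $[m]$ of this kind form a $G$-stable group. The $\gamma$ for which the assertion holds for all $\xi$ therefore form a normal subgroup, and we may take $\gamma=u$. By Proposition 4.1 we may also assume that $\xi$ is killed by $d$.

Write $\xi=f\otimes\frac1d$ as in Lemma 3.1. By Proposition 3.3, formula (4) and the $Z$-invariance of $\xi$, the series in (6) is a constant times a $d$-th power in the fraction field of $\mathbb Z[\zeta][[t]]$. Normalise the root to have constant term $1$. It lies in $1+t\mathbb Z[\zeta][[t]]$, because $\mathbb Z[\zeta][[t]]$ is normal. Hence $f$ satisfies (6).

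For $k\in\mathbb F_p$, put

$$e_k=\prod_{p\nmid i}(1-\zeta^{ki}t^i).$$

This is $\prod_{i=1}^hg_{(i,ik)}$ times a power of $t$ independent of $k$. We have $\log e_k=-\sum c_i\zeta^{ki}t^i$, where $c_i=(s(i)-p\,s(i/p))/i$. Since $c_{i/r}+rc_{ri}=(1+r)c_i$, each $e_k$ satisfies (6).

Choose integers $n_k$ such that $e=\prod e_k^{pn_k}$ and $f$ have the same coefficient of $t$ modulo $d$. As $e_k^u=e_{k+1}$, we have $e^u/e=g^{pm_0}$ up to a constant, where $m_0$ is integer-valued, $Z$-invariant and of degree zero.

By Lemma 5.1, the $d$-th root of $(f/e)^u/(f/e)$ with constant term $1$ is integral above $\ell$. It is integral at the other primes by the binomial theorem. By Lemma 2.2,

$$\xi^u-\xi-[m_0/d]=[m_1]$$

with $m_1$ integer-valued. Take $m=m_0/d+m_1$. $\square$

## 6. Reduction to characters of $\mathbb F_p^\times$

In this section, we attach a character to each torsion point of $J_C(\mathbb Q)$. We write $\operatorname{Nm}$ for the norm from $\mathbb F_{p^2}$ to $\mathbb F_p$.

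**Lemma 6.1.** *Suppose that $P\in J_C(\mathbb Q)$ is torsion and $\pi_C^*P=[m]$. Then there is a homomorphism $\psi:\mathbb F_p^\times\to\frac1n\mathbb Z/\mathbb Z$ such that $m-\psi\circ\operatorname{Nm}$ is constant modulo $\mathbb Z$.*

*Proof.* The class $[m]$ is $C$-invariant. By Lemma 2.1, for each $x\in C$ we can write

$$m(ax)-m(a)=\chi_x+m_x(a),$$

where $\chi_x\in\mathbb Z_{(p)}$ and $m_x$ is integer-valued of degree divisible by $12$. Then $\chi:x\mapsto\chi_x\bmod\mathbb Z$ is a homomorphism, and $m-\chi$ is constant modulo $\mathbb Z$. Taking degrees gives $12\nu\chi_x+\deg m_x=0$, so $\nu\chi=0$.

Let $L$ be the maximal unramified extension of $\mathbb Q_p$. Its Brauer group is trivial, so $P$ is represented by an $L$-rational divisor $D$. Choose $d$ prime to $p$ such that $dP=0$ and $dm$ is integer-valued of degree divisible by $12$. Put $f=g^{pdm}\in F$, and take $f_0\in L(X_C)$ with divisor $dD$.

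In the field $L\otimes_{\mathbb Q}F$ we have $f=cf_0y^d$ for a function $y$ and a constant $c\in L(\zeta)$. Since $C$ fixes $f_0$, the quotient $f^{x^{-1}}/f$ is a $d$-th power times a constant of valuation zero. On the other hand, up to a root of unity,

$$f^{x^{-1}}/f=\kappa^{d\chi_x}\,(g^{pm_x})^d,\qquad\kappa=\prod_{a\in\Omega}g_a^p,$$

and $g^{pm_x}\in F$.

The leading coefficients show that the constant $\kappa$ equals $\prod_{i=1}^h(1-\zeta^i)^p$ up to a root of unity. Its valuation in $L(\zeta)$ is $ph$. Therefore $ph\chi_x\in\mathbb Z$, and $h\chi=0$.

By (1), $n\chi=0$. Since $n\mid p-1$, the character $\chi$ factors through the norm. $\square$

**Proposition 6.2.** *For every torsion point $P\in J_C(\mathbb Q)$, the class $\xi=\pi_C^*P$ is of the form $[m]$.*

*Proof.* Let $\mathcal U$ be the group of all classes $[m]$. By Lemma 2.1, reducing $m$ modulo integers and constants defines a surjection $\rho:\mathcal U\to A^\Omega/A$. Its kernel is $\mathbb Z/12$, with trivial action.

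The group $G_1$ is perfect with trivial Schur multiplier, so $H^2(G_1,A)=0$. It acts transitively on $V$ with stabilisers of order $p$, so $H^1(G_1,A^V)=0$ by Shapiro's lemma. Hence $H^1(G_1,A^V/A)=0$. Using Proposition 5.2, we obtain $\mu:V\to A$ with

$$\rho(\xi^\gamma-\xi)=\mu^\gamma-\mu\quad\text{modulo constants},\qquad\gamma\in G_1.\tag{7}$$

Suppose first that $\mu(-a)=\mu(a)$ for all $a$, and lift $\mu$ to $m:\Omega\to\mathbb Z_{(p)}$. Put $\xi'=\xi-[m]$. The map $\gamma\mapsto\xi'^\gamma-\xi'$ is a homomorphism from $G_1$ to $\mathbb Z/12$, so it vanishes. Thus $c_{\xi'}$ is $G_1$-invariant. It extends to $\mathrm{SL}_2(\mathbb Z)$ because $H^2(G_1,A)=0$, and so it is a power of $\varepsilon$. Consequently $\xi\in\mathcal U$ and $\rho(\xi)=\mu$.

It remains to prove that $\mu$ is even. The left side of (7) is a $Z$-invariant function. For $z\in Z$, the function $\mu(za)-\mu(a)$ is therefore $G_1$-invariant, hence constant. Taking $z=-1$ shows that $2\mu$ is even. The preceding paragraph and Lemma 6.1, applied to $2P$, give

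$$2\mu=\psi\circ\operatorname{Nm}+\text{constant},\qquad n\psi=0.$$

Here $\psi(-1)=0$, because $n\mid h$.

Let $\iota\in\mathbb F_{p^2}$ satisfy $\iota^2=-1$. If $p\equiv1\pmod4$, then $\iota\in Z$. If $p\equiv3\pmod4$, then $\iota\in C\cap G_1$, and $\iota$ fixes $\xi$, so (7) applies with left side zero. In both cases $\mu(\iota a)-\mu(a)$ is a constant $\lambda$. Therefore

$$\mu(-a)-\mu(a)=2\lambda=\psi(\operatorname{Nm}\iota)=\psi(\pm1)=0.\qquad\square$$

## 7. Merel's product

We next decide which characters give points of $J$.

Let $\psi:\mathbb F_p^\times\to\frac1n\mathbb Z/\mathbb Z$ be a homomorphism. It kills the twelfth roots of unity in $\mathbb F_p$. By Wilson's theorem, these include $h!$ as well as $-1$. We can therefore lift $\psi$ to an even function $\tilde\psi:\mathbb F_p^\times\to\frac1n\mathbb Z$ with $\sum_{k=1}^h\tilde\psi(k)=0$.

Each fibre of $\operatorname{Nm}:\Omega\to\mathbb F_p^\times/\pm1$ has $p+1$ elements, so $\tilde\psi\circ\operatorname{Nm}$ has degree zero. For $\delta\in\mathbb Z/12$, put

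$$\xi(\psi,\delta)=[\tilde\psi\circ\operatorname{Nm}+m_0],$$

where $m_0$ is integer-valued of degree $\delta$ modulo $12$.

By Lemma 2.1, this class is independent of the choices, and $(\psi,\delta)\mapsto\xi(\psi,\delta)$ is an injective homomorphism. By Section 6, its image contains $\pi_C^*J_C(\mathbb Q)_{\rm tors}$. Put

$$R=\prod_{k=1}^hk^{w(k)}\in\mathbb F_p^\times.$$

**Lemma 7.1.** *The class $\xi(\psi,\delta)$ is $N$-invariant. It lies in $J(K)$ if and only if $\psi(R)=\delta/12$ in $\mathbb Q/\mathbb Z$.*

*Proof.* An element of $N$ multiplies all norms by a fixed $c\in\mathbb F_p^\times$. It thus changes the exponent function by the constant $\tilde\psi(c)$ plus an integer-valued function of degree $-12\nu\tilde\psi(c)$. This degree is divisible by $12$, since $n\mid\nu$. The invariance follows from Lemma 2.1.

As $C$ is transitive on the cusps, the class lies in $J(K)$ exactly when its order at $\infty$ vanishes. The elements of trace $k$ are the roots of $x^p+x-k$, so their product is $k$. Therefore

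$$\sum_{\operatorname{Tr}a=k}\psi(\operatorname{Nm}a)=2\psi(k)\qquad(1\le k\le h).$$

Since $w(0)=0$, each $w(k)/2$ is an integer, and $p^2\equiv1\pmod{12}$, formula (3) gives

$$\operatorname{ord}_\infty\xi(\psi,\delta)=\frac\delta{12}-\psi(R).\qquad\square$$

The next identity is an exact form of a relation used by Lecouturier [14].

**Lemma 7.2.** *In $\mathbb F_p^\times$ we have $M^2=2^{2p\nu}R^3$.*

*Proof.* The function $k\mapsto k^{w(k)}$ is well defined on $\mathbb F_p^\times/\pm1$, and doubling permutes this set. For $1\le k\le h$ we have $w(2k)=4w(k)-2pk$. Also $\sum_{k=1}^hw(k)=2p\nu$. Hence

$$R=\prod_{k=1}^h(2k)^{w(2k)}=2^{2p\nu}R^4M^{-2}.\qquad\square$$

Since $\nu\psi=0$, we get $\psi(M^8)=12\psi(R)$ and $\psi(M^4)=6\psi(R)$. The two lemmas now give the following.

**Proposition 7.3.** *There is a $\delta$ with $\xi(\psi,\delta)\in J(K)$ if and only if $\psi(M^8)=0$. This $\delta$ is unique, and it is even if and only if $\psi(M^4)=0$.*

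We denote the resulting point by $\xi_\psi$. The characters $\psi$ with $\psi(M^e)=0$ form a cyclic group of order $m_e$.

## 8. Descent to $X_C$ and $X_N$

In this section, we determine which $\xi_\psi$ come from the two Cartan curves.

For $H=C$ or $N$, let $\Gamma_H\subset\mathrm{SL}_2(\mathbb Z)$ be the preimage of $H$. Call a character of $\Gamma_H$ *admissible* if it has finite order and is trivial on every element with a fixed point in $\mathfrak H$.

Torsion points of $J_H(\overline{\mathbb Q})$ correspond to admissible characters which are also trivial on parabolic elements. Under this correspondence, $\pi_H^*$ is restriction to $\Gamma(p)$. As $p\nmid|H|$, every parabolic element of $\Gamma_H$ lies in $\pm\Gamma(p)$. Thus $\xi_\psi$ comes from $J_H(\overline{\mathbb Q})$ if and only if its character has an admissible extension.

Elements of $G_1$ of trace different from $\pm2$ are conjugate when their traces agree. In particular, those of order $3$, $4$ or $6$ lift to elliptic elements of $\mathrm{SL}_2(\mathbb Z)$.

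**Lemma 8.1.** *The map $\pi_N^*$ is injective. The kernel of $\pi_C^*$ on $J_C(\mathbb Q)$ has order $2$ if $p\equiv7\pmod 8$, and is trivial otherwise.*

*Proof.* The geometric kernel consists of the admissible characters which factor through $H\cap G_1$. The group $N\cap G_1$ is generated by its elements outside $C$, which have order $4$. This proves the first assertion.

The group $C\cap G_1$ is cyclic of order $p+1$. So the geometric kernel of $\pi_C^*$ is cyclic of order $b=(p+1)/\gcd(p+1,12)$. Since $C$ is abelian, Galois acts on these characters only through their values. The kernel is therefore $\mu_b$, and $b$ is even exactly when $8\mid p+1$. $\square$

*Proof of Theorem 3.* By Sections 6 and 7, the image of $J_C(\mathbb Q)_{\rm tors}$ consists of points $\xi_\psi$ with $\psi(M^8)=0$.

Conversely, each such point is $C$-invariant, and its order is prime to $\deg\pi_C=(p+1)/2$. It is therefore the pullback of a unique point killed by $n$, namely a multiple of $\pi_{C*}\xi_\psi$. By uniqueness and (2), this point is rational.

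The image is thus cyclic of order $m_8$. Lemma 8.1 completes the proof, since $m_8$ is odd when $p\equiv7\pmod8$. $\square$

**Lemma 8.2.** *The point $\xi_\psi=\xi(\psi,\delta)$ comes from $J_N(\overline{\mathbb Q})$ if and only if $\delta$ is even. In that case it comes from a cuspidal divisor.*

*Proof.* Let $\beta:\mathbb F_p^\times\to\mathbb Z_{(p)}$ be any even function. Elements of $N\cap G_1$ preserve the norm up to sign. By (S1), the function $g^{p\,\beta\circ\operatorname{Nm}}$ transforms under $\Gamma_N$ by a character of finite order. This character is admissible, since the function has no zero or pole in $\mathfrak H$.

Suppose that $\delta$ is even. We have $12\mid n\delta$. If $3\mid p+1$, then $3\nmid n$, so $3\mid\delta$. If $4\mid p+1$, then $n$ is odd, so $4\mid\delta$. Hence $\delta\equiv k(p+1)\pmod{12}$ for some integer $k$. Define $\beta$ by adding $k$ to $\tilde\psi(\pm1)$. Then $\xi_\psi=[\beta\circ\operatorname{Nm}]$, and the divisor of $g^{p\,\beta\circ\operatorname{Nm}}$ on $X_N$ is the required cuspidal divisor.

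Conversely, suppose that the character of $\xi_\psi$ has an admissible extension. Divide it by the character attached to $\beta=\tilde\psi$. This gives an admissible character $c$ which equals $\varepsilon^{p\delta}$ on $\Gamma(p)$.

Choose $x\in N\cap G_1$ of order $4$. Both $x$ and $x^{-1}$ lift to $\mathrm{SL}_2(\mathbb Z)$-conjugates $\gamma_1,\gamma_2$ of $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then $\gamma_1\gamma_2\in\Gamma(p)$, and

$$1=c(\gamma_1)c(\gamma_2)=\varepsilon(\gamma_1\gamma_2)^{p\delta}=\varepsilon(S^2)^{p\delta}=(-1)^\delta.\qquad\square$$

*Proof of Theorem 2.* The map $\pi_N^*$ is injective and factors through $\pi_C^*$. By Proposition 7.3 and Lemma 8.2, it embeds $J_N(\mathbb Q)_{\rm tors}$ in the group of $\xi_\psi$ with $\psi(M^4)=0$.

Each such $\xi_\psi$ comes from a cuspidal class on $X_N$. That class is rational, by (2), Lemma 7.1 and the injectivity of $\pi_N^*$. The torsion subgroup is therefore cuspidal and cyclic of order $m_4$.

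Finally, the cusps of $X_N$ form one Galois orbit, so the only Galois-stable cuspidal divisor of degree zero is $0$. $\square$

## 9. Numerical examples

The table lists the orders given by Theorems 2 and 3 for small $p$.

TABLE 1. Orders of the rational torsion subgroups

| $p$ | 7 | 11 | 13 | 17 | 19 | 23 | 29 | 31 | 37 | 41 |
|---|---|---|---|---|---|---|---|---|---|---|
| $n$ | 1 | 5 | 1 | 4 | 3 | 11 | 7 | 5 | 3 | 10 |
| $M \bmod p$ | 3 | 5 | 2 | 6 | 18 | 11 | 4 | 1 | 1 | 26 |
| $J_N$ | 1 | 1 | 1 | 4 | 3 | 1 | 1 | 5 | 3 | 2 |
| $J_C$ | 2 | 1 | 1 | 4 | 3 | 2 | 1 | 10 | 3 | 2 |

The element $M^4$ is a fourth power, and by Lemma 7.2 it is a cube when $3\mid n$. Hence $\gcd(n,12)$ always divides $m_4$. In particular, $J_N(\mathbb Q)$ has non-trivial torsion whenever $p\equiv1\pmod8$ or $p\equiv1\pmod9$.

## 10. Conclusions

Theorem 2 turns the question of whether these torsion groups have unbounded order into a question about the power residues of $M$. We do not decide it here.

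One may also ask for the torsion at level $p^k$ with $k\geq2$. The Cartan group then has characters of $p$-power order, so the analogue of the construction in Section 7 has more candidates. The filtration bound of Section 4 is specific to level $p$, and the $p$-part would need a different argument.

## References

[1] J. S. Balakrishnan, J. S. Müller and J. Vonk. Local heights on non-split Cartan modular curves. arXiv:2612.35425.

[2] F. Calegari, V. Dimitrov and Y. Tang. The unbounded denominators conjecture. *Journal of the American Mathematical Society*, 38, 2025. Numbering as in arXiv:2109.09040.

[3] P. Carlucci. Cuspidal divisor class groups of non-split Cartan modular curves. arXiv:1605.00375.

[4] I. Chen. The Jacobians of non-split Cartan modular curves. *Proceedings of the London Mathematical Society*, 77:1–38, 1998.

[5] P. Deligne. Formes modulaires et représentations $\ell$-adiques. Séminaire Bourbaki, no. 355, 1968–69.

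[6] B. Edixhoven and P. Parent. Regular models of modular curves in prime level over $\mathbb Z_p^{\rm ur}$. arXiv:2211.01690.

[7] B. Gross. A tameness criterion for Galois representations associated to modular forms (mod $p$). *Duke Mathematical Journal*, 61:445–517, 1990.

[8] N. Katz. Galois properties of torsion points on abelian varieties. *Inventiones Mathematicae*, 62:481–502, 1981.

[9] N. Katz and B. Mazur. *Arithmetic Moduli of Elliptic Curves*. Princeton University Press, 1985.

[10] D. Kubert and S. Lang. *Modular Units*. Springer-Verlag, 1981.

[11] J. Lang, K. Müller and B. Palvannan. A new perspective on the rank of Mazur's Eisenstein Hecke algebra. arXiv:2605.04195.

[12] J. Lang, R. Pollack and P. Wake. Counting level-raising congruences using modular representation theory. arXiv:2609.05144.

[13] J. Lang and P. Wake. The Eisenstein ideal at prime-square level has constant rank. arXiv:2501.04162.

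[14] E. Lecouturier. On the Galois structure of the class group of certain Kummer extensions. *Journal of the London Mathematical Society*, 98:35–58, 2018.

[15] J. Love, E. Studnia and J. Vonk. Arithmetic intersections on non-split Cartan modular curves. arXiv:2604.06963.

[16] B. Mazur. Modular curves and the Eisenstein ideal. *Publications Mathématiques de l'IHÉS*, 47:33–186, 1977.

[17] L. Merel. L'accouplement de Weil entre le sous-groupe de Shimura et le sous-groupe cuspidal de $J_0(p)$. *Journal für die Reine und Angewandte Mathematik*, 477:71–115, 1996.

[18] F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou. Rational torsion of modular Jacobians. arXiv:2612.16634.

[19] M. Ohta. Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties. *Journal of the Mathematical Society of Japan*, 65:733–772, 2013.

[20] J.-P. Serre. Formes modulaires et fonctions zêta $p$-adiques. In *Modular Functions of One Variable III*, Lecture Notes in Mathematics 350, pages 191–268. Springer-Verlag, 1973.

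[21] G. Shimura. *Introduction to the Arithmetic Theory of Automorphic Functions*. Iwanami Shoten and Princeton University Press, 1971.

[22] H. P. F. Swinnerton-Dyer. On $\ell$-adic representations and congruences for coefficients of modular forms. In *Modular Functions of One Variable III*, Lecture Notes in Mathematics 350, pages 1–55. Springer-Verlag, 1973.
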